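# Reflected BSDEs with stochastic quadratic growth: a short proof by Perron's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Essaky and Hassani proved that a generalized reflected BSDE with a continuous generator of stochastic quadratic growth has a minimal and a maximal solution below any dominating process. Their proof rests on a separate existence theorem for two barriers. We prove both results directly. The solution is an infimum of supersolutions, and one perturbation lemma shows that this infimum solves the equation. The proof uses only textbook stochastic calculus. It assumes no result on BSDEs, not even the Lipschitz case.

## 1. The theorems

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$, with its augmented natural filtration $(\mathcal F_t)$. We use three classes of processes:

- $\mathcal C$: the continuous adapted real processes;
- $\mathcal K$: the nondecreasing members of $\mathcal C$ that start at $0$;
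- $\mathcal L^2$: the progressive $\mathbb R^d$-valued $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s.

Fix $A\in\mathcal K$, an $\mathcal F_T$-measurable real random variable $\xi$, and progressive real generators $f(t,\omega,y,z)$ and $g(t,\omega,y)$ that are continuous in $(y,z)$. We study

$$
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\,ds+\int_t^T g(s,Y_s)\,dA_s+K_T-K_t-\int_t^T Z_s\,dB_s, \tag{1}
$$

with $Y\in\mathcal C$ and $Z\in\mathcal L^2$. "Minimal" and "maximal" refer to the component $Y$.

For $L\le U$ in $\mathcal C$, we say that **(G) holds on $[L,U]$** if

$$
|f(t,y,z)|\le a_t+c_t|z|^2,\qquad |g(t,y)|\le b_t\qquad (L_t\le y\le U_t,\ z\in\mathbb R^d).
$$

Here $a,b,c\ge0$ are progressive, $c\in\mathcal C$, and $\int_0^Ta\,dt+\int_0^Tb\,dA<\infty$ a.s.

A **majorant** for $(f,g)$ is a nonnegative $x\in\mathcal C$ such that

$$
dx_t=-p_t\,dt-q_t\,dA_t-dk_t+z_t\,dB_t,\qquad f(t,x_t,z_t)\le p_t,\qquad g(t,x_t)\le q_t.
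$$

Here $k\in\mathcal K$, $z\in\mathcal L^2$, and $p,q\ge0$ are progressive with a.s. finite integrals. Hypothesis (H.2)(i)–(ii) of [1] is the special case

$$
p=\alpha\phi(x)+\tfrac12C\psi(x)|z|^2+R|z|,\qquad q=\beta\phi(x),\qquad x_T=\Lambda .
$$

The main theorem of [1] is the following. Its remaining assumptions are (H.1) and (H.2)(iii) of that paper.

**Theorem A** ([1, Theorem 4.1]). *Let $L\in\mathcal C$ and let $x$ be a majorant. Assume that $L_T\le\xi\le x_T$, that $\sup_tL_t\le x_T$, and that (G) holds on $[L,L\vee x]$. Then (1), subject to*

$$
L\le Y\le x,\qquad K\in\mathcal K,\qquad \int_0^T(Y_t-L_t)\,dK_t=0, \tag{2}
$$

*has a minimal and a maximal solution.*

*Suppose also that $dL=d\bar V+\bar\rho\,dt+\bar\theta\,dA+\bar\chi\,dB$, where $\bar V\in\mathcal K$, $\bar\chi\in\mathcal L^2$, and $\bar\rho,\bar\theta\ge0$ are predictable with a.s. finite integrals. Then every solution satisfies*

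$$
dK_t\le\big(-f(t,L_t,\bar\chi_t)-\bar\rho_t\big)^+dt+\big(-g(t,L_t)-\bar\theta_t\big)^+dA_t. \tag{3}
$$

Put $\check f(t,y,z)=-f(t,-y,-z)$ and $\check g(t,y)=-g(t,-y)$.

**Theorem B** ([1, Theorem 4.2]). *Let $x^1$ be a majorant for $(\check f,\check g)$ and $x^2$ a majorant for $(f,g)$. Assume that $-x^1_T\le\xi\le x^2_T$ and that (G) holds on $[-x^1,x^2]$. Then (1), subject to $K=0$ and $-x^1\le Y\le x^2$, has a minimal and a maximal solution.*

The later sections of [1] construct majorants and apply these two theorems; we do not revisit them. We do reprove the two-barrier theorem on which [1] depends.

**Theorem C** ([2]). *Let $L\le U$ belong to $\mathcal C$, let $L_T\le\xi\le U_T$, and let (G) hold on $[L,U]$. Assume that some continuous semimartingale $S$ satisfies $L\le S\le U$. Then (1), subject to*

$$
\begin{gathered}
L\le Y\le U,\qquad K=K^+-K^-,\qquad K^\pm\in\mathcal K,\qquad dK^+\perp dK^-,\\
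\int_0^T(Y-L)\,dK^+=\int_0^T(U-Y)\,dK^-=0,
\end{gathered}\tag{4}
$$

*has a minimal and a maximal solution.*

## 2. Earlier proofs and what is new

For bounded data and deterministic growth constants, existence is due to Kobylanski [3] and, with reflection, to Kobylanski, Lepeltier, Quenez and Torres [4].

In [1], Theorems A and B are deduced from Theorem C. The proof of Theorem C in [2] uses:

1. an exponential transformation of the whole equation;
2. a two-parameter family of truncated Lipschitz equations;
3. an existence theorem for Lipschitz equations with two barriers;
4. a comparison theorem for the solutions and their reflecting measures;
5. two successive passages to the limit in $(Y,Z,K^+,K^-)$.

This is the simplest complete route to Theorem A that I know of in the literature. The extension [5] follows the same scheme, [6] reduces to [5], and Bahlali's domination method [7] takes [2] as its input. Other approaches to quadratic equations include the stability theory of Barrieu and El Karoui [8] and the fixed-point arguments of Tevzadze [9] and Lionnet [10]. These require integrability or regularity that Theorem A does not assume.

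**What is new is the proof.** It dispenses with all five ingredients above. We solve no approximate equation and prove no convergence of processes $Z^n$ or $K^n$. The main step is Lemma 3. It gives both inequalities needed for the infimum of supersolutions to be a solution, and it gives maximality as well as minimality.

Several ideas are borrowed.

- The plan is Perron's method, as used by Ishii [11]. Bayraktar and Sîrbu [12] developed a stochastic version for obstacle PDEs, and Ren [13] a version for Lipschitz path-dependent PDEs. Those arguments conclude with a comparison principle, which can fail in our setting.
- Minimal supersolutions of BSDEs, and their regularization by right limits, appear in [14, 15, 16].
- Absorbing a quadratic term by an exponential is the device of [3].
- Lemma 1 is the Tanaka argument used in [17] and [1].

## 3. Subsolutions and supersolutions

Semimartingales are càdlàg. Inequalities between processes, or between random measures on $(0,T]$, hold outside a null set. For a random set $E$, "$\nu\ge0$ on $E$" means that $1_E\,\nu$ is a nonnegative measure. Since $dt$ and $dA$ have no atoms, $X$ and $X_-$ are interchangeable in integrals against them.

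We use four standard facts; see [18, Chapters 1 and 3] and [19, Chapters II–IV].

**(F1) Martingale representation.** Every semimartingale has a unique decomposition $X=X_0+\int Z^XdB+V$, where $Z^X\in\mathcal L^2$ and $V$ is adapted, of finite variation and null at $0$. We write $\mu[X]=dV$. This measure includes the jumps of $X$.

**(F2) Doob–Meyer.** A càdlàg submartingale is a semimartingale. A bounded semimartingale $X$ is a submartingale if and only if $\mu[X]\ge0$.

**(F3) Itô and Tanaka.** If $\varphi\in C^2$ is convex, then

$$
\mu[\varphi(X)]\ge\varphi'(X_-)\,\mu[X]+\tfrac12\varphi''(X_-)|Z^X|^2dt .
$$

The inequality is reversed for concave $\varphi$. Also, $X^+-\int1_{\{X_->0\}}dX$ is nondecreasing, so $\mu[X^+]\ge1_{\{X_->0\}}\mu[X]$.

**(F4) Doob's regularization.** A bounded submartingale a.s. has right limits along the rationals at all $t<T$. These limits, together with the original value at $T$, form a càdlàg submartingale.

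From now on, $L\le U$ belong to $\mathcal C$, $L_T\le\xi\le U_T$, and (G) holds on $[L,U]$. A semimartingale $X$ is **admissible** if $L\le X\le U$. Its **defect** $K^X$ is the finite variation process, null at $0$, given by

$$
dK^X=-\mu[X]-f(t,X,Z^X)\,dt-g(t,X)\,dA .
$$

An admissible $X$ is called

- a **subsolution** if $X_T\le\xi$ and $dK^X\le0$ on $\{X_->L\}$;
- a **supersolution** if $X_T\ge\xi$ and $dK^X\ge0$ on $\{X_-<U\}$;
- a **solution** if it is both.

These are exactly the solutions of (1), (4). Indeed, a downward jump of a solution $X$ would be a positive atom of $dK^X$ at a time when $X_->L$, which is excluded. Upward jumps are excluded in the same way. So $X$ is continuous, and the Jordan decomposition of $K^X$ satisfies (4). The converse is immediate.

The substitution

$$
(X,L,U,\xi,f,g)\mapsto(-X,-U,-L,-\xi,\check f,\check g)
$$

changes the sign of the defect and exchanges subsolutions with supersolutions. We refer to it as *symmetry*.

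**Lemma 1 (contact).** *If $X\le X'$ are admissible, then $dK^X\ge dK^{X'}$ on $\{X_-=X'_-\}$.*

*Proof.* Let $D=X'-X$, so that $D=D^+$. By (F3), $\int1_{\{D_-=0\}}dD$ is nondecreasing. By (F1), on $\{D_-=0\}$ we therefore have $Z^X=Z^{X'}$ $dt$-a.e. and $\mu[D]\ge0$. The generator terms of $X$ and $X'$ agree on this set, so there $dK^X-dK^{X'}=\mu[D]\ge0$. ∎

## 4. The two steps of Perron's method

**Lemma 2 (infimum).** *Suppose that $U$ is a semimartingale. Then every nonempty family $\mathcal S$ of supersolutions has a greatest càdlàg minorant $Y$, and $Y$ is admissible.*

*Proof.* Choose countably many $X^i\in\mathcal S$ such that $I=\inf_iX^i$ satisfies $I_r=\operatorname{ess\,inf}_{X\in\mathcal S}X_r$ for all rational $r\in[0,T]$ and for $r=T$. We claim that

$$
Y_t=\lim_{r\downarrow t,\ r\in\mathbb Q}I_r\quad(t<T),\qquad Y_T=I_T
$$

exists and is a semimartingale. Granting this, right-continuity shows that $Y$ lies below every member of $\mathcal S$ and above every càdlàg minorant of $\mathcal S$. In particular $L\le Y\le U$.

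To prove the claim, let $X\in\mathcal S$. We have $dK^X\ge0$ on $\{X_-<U\}$, and Lemma 1 gives $dK^X\ge dK^U$ on $\{X_-=U\}$. Hence

$$
\mu[X]\le dH+c|Z^X|^2dt,\qquad\text{where } H_t=\int_0^t\big(a\,ds+b\,dA+|dK^U|\big).
$$

Let $T_j$ be the first time the continuous process $|L|+|U|+c+H$ is at least $j$, capped at $T$. Take $j$ larger than the initial value of this process. By (F3), on $(0,T_j]$,

$$
\mu[e^{-2jX}]\ge2je^{-2jX_-}\big(j|Z^X|^2dt-\mu[X]\big)\ge-2je^{2j^2}dH .
$$

So $e^{-2jX}+2je^{2j^2}H$, stopped at $T_j$, is a submartingale bounded uniformly in $X$. A supremum of countably many uniformly bounded submartingales is a submartingale. Thus $e^{-2jI}+2je^{2j^2}H$, stopped at $T_j$, is one too.

Apply (F4) and (F2) to this process, subtract the term in $H$, and take logarithms. This shows that $Y$ exists and agrees with a semimartingale on $[0,T_j)$, and on $[0,T]$ when $T_j=T$. In particular the agreement holds on $[0,T_{j-1}]$. Almost surely $T_j=T$ for all large $j$, so $Y$ is a semimartingale. ∎

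The next lemma says that a process which is not a subsolution can be lowered without crossing any subsolution beneath it.

**Lemma 3 (perturbation).** *Let $Y$ be admissible with $Y_T=\xi$, and suppose that $Y$ is not a subsolution. Then there is an admissible $Y'\le Y$, with $Y'\ne Y$ and $Y'_T=\xi$, such that:*

*(a) every subsolution $X\le Y$ satisfies $X\le Y'$;*

*(b) if $Y$ is a supersolution, so is $Y'$.*

*Proof.* Write $Z=Z^Y$ and $K=K^Y$.

**Step 1: an interval, away from $L$, on which $K$ increases in mean.** Let $T_j$ be the first time that

$$
U_t-L_t+c_t+\int_0^t\big((a+|Z|^2)\,ds+b\,dA+|dK|\big)
$$

is at least $j$, capped at $T$. Since $|\Delta K|\le U-L$, this process is bounded on $[0,T_j]$. For rational $r\in[0,T)$ and integer $j\ge1$, put

$$
\sigma_0=r\wedge T_j,\qquad\tau_0=\inf\{t\ge r:Y_t\le L_t+1/j\}\wedge T_j .
$$

These countably many intervals $(\sigma_0,\tau_0]$ cover $\{Y_->L\}$, so "$dK\le0$" fails on one of them. Fix that interval. By (F2), $K_{\cdot\wedge\tau_0}-K_{\cdot\wedge\sigma_0}$ is not a supermartingale. Hence there are stopping times $\sigma_0\le\sigma\le\tau\le\tau_0$ with

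$$
\mathbb E[K_\tau-K_\sigma]>0,\qquad Y\ge L+1/j\ \text{ on }[\sigma,\tau). \tag{5}
$$

**Step 2: one Itô inequality.** For $n>4j$ and $t\le\tau$, define

$$
\begin{aligned}
v^n_t&=\sup_{y,z}\Big\{f(t,y,z)-f(t,Y_t,Z_t)-\tfrac n2|z-Z_t|^2\Big\},\\
w^n_t&=\sup_y\big\{g(t,y)-g(t,Y_t)\big\},
\end{aligned}
$$

where $z\in\mathbb R^d$ and $L_t\vee(Y_t-n^{-2})\le y\le Y_t$. These processes are nonnegative. They are progressive because, by continuity, the suprema can be taken over countable sets.

By (G), the first expression in braces is at most

$$
2a_t+3c_t|Z_t|^2-(\tfrac n2-2c_t)|z-Z_t|^2 .
$$

Thus $v^n\le2a+3c|Z|^2$, and only $z$ in a ball shrinking to $Z_t$ can contribute to the supremum. Continuity of $f$ gives $v^n\to0$ pointwise. Likewise $w^n\le2b$ and $w^n\to0$.

By (5) and dominated convergence, we can **fix** $n$ such that the bounded process

$$
G_t=\int_0^{t\wedge\tau}\Big(dK-\tfrac1n|dK|-v^n\,ds-w^n\,dA\Big)
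$$

satisfies $\mathbb E[G_\tau-G_\sigma]>0$.

Let $u(y)=(1-e^{-ny})/n$. Then $u''=-nu'$, and $1-\frac1n\le u'\le1$ on $[0,n^{-2}]$. For any admissible $X\le Y$, the difference $D=Y-X$ satisfies

$$
\mu[D]=dK^X-dK+\big(f(t,X,Z^X)-f(t,Y,Z)\big)dt+\big(g(t,X)-g(t,Y)\big)dA .
$$

By (F3), on $(\sigma,\tau]\cap\{D_-\le n^{-2}\}$ we obtain

$$
\begin{aligned}
\mu[u(D)]&\le u'(D_-)\big(\mu[D]-\tfrac n2|Z^X-Z|^2dt\big)\\
&\le u'(D_-)\big(dK^X-dK+v^n\,dt+w^n\,dA\big)\\
&\le u'(D_-)\,dK^X-dG .
\end{aligned}\tag{6}
$$

**Step 3: definition of $Y'$.** The bounded semimartingale

$$
P_t=1_{\{t\ge\sigma\}}\big(\mathbb E[G_\tau\mid\mathcal F_t]-G_t\big)
$$

vanishes outside $[\sigma,\tau)$, and $\mathbb EP_\sigma>0$. So the constant $m=\|\sup_tP_t^+\|_{L^\infty}$ is positive and finite. To make the perturbation small, we keep only the top layer of $P$. Set

$$
Q=P-\big(m-u(n^{-2})\big)^+,\qquad Y'=Y-u^{-1}(Q^+).
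$$

Then

$$
Q\le u(n^{-2}),\qquad Q\le0\ \text{ outside }[\sigma,\tau),\qquad\mu[Q]=-dG\ \text{ on }(\sigma,\tau]. \tag{7}
$$

In particular $\{Q_->0\}\subset(\sigma,\tau]$.

We have $0\le Y-Y'\le n^{-2}<1/j$, and $Y'=Y$ outside $[\sigma,\tau)$. Hence $Y'_T=\xi$, and $Y'$ is admissible by (5). The constant subtracted from $P$ is less than $m$, so $Y'\ne Y$.

**Proof of (a).** Let $X\le Y$ be a subsolution. Put $D=Y-X$ and $W=Q-u(D)$. By (7),

$$
\{W_->0\}\subset(\sigma,\tau]\cap\{D_-<n^{-2}\}.
$$

On $\{W_->0\}$ we thus have $X_->L$ by (5), and so $dK^X\le0$. By (6) and (7), $\mu[W]\ge0$ there.

By (F3) and (F2), $W^+$ is a bounded submartingale. It is nonnegative and $W_T^+=0$, so it vanishes identically. Therefore $u(D)\ge Q^+$, which means $X\le Y'$.

**Proof of (b).** Apply (6) to $X=Y'$, for which $u(D)=Q^+$. On $\{Q_->0\}$, (F3) and (7) give

$$
-dG=\mu[Q]\le\mu[Q^+]\le u'(D_-)\,dK^{Y'}-dG ,
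$$

so $dK^{Y'}\ge0$ there. On the complementary set we have $Y'_-=Y_-$, and Lemma 1 gives $dK^{Y'}\ge dK$. Since $dK\ge0$ on $\{Y_-<U\}$, it follows that $dK^{Y'}\ge0$ on all of $\{Y'_-<U\}$. ∎

## 5. Proofs of the theorems

**Proposition 4.** *Suppose that $U$ is a semimartingale. Then there is a solution lying below every supersolution, and a solution lying above every subsolution. In particular, there are a minimal and a maximal solution.*

*Proof.* Let $\mathcal X$ be any family of subsolutions, possibly empty. Let $\mathcal S$ be the family of supersolutions that lie above every member of $\mathcal X$. The process equal to $U$ on $[0,T)$ and to $\xi$ at $T$ belongs to $\mathcal S$, because its left limits equal $U$.

Let $Y$ be the greatest càdlàg minorant of $\mathcal S$, given by Lemma 2. It is admissible, it satisfies $Y_T=\xi$, and it lies above every member of $\mathcal X$.

Suppose that $Y$ is not a supersolution. By symmetry, Lemma 3(a) gives an admissible $Y'\ge Y$, with $Y'\ne Y$, that lies below every member of $\mathcal S$. This is impossible, since $Y$ is the greatest minorant.

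Suppose that $Y$ is not a subsolution. Since $Y$ is a supersolution, Lemma 3(a) and (b) give $Y'\in\mathcal S$ with $Y'\le Y$ and $Y'\ne Y$. This is impossible, since $Y$ is a minorant.

So $Y$ is a solution. Taking $\mathcal X$ empty gives the first assertion. Taking $\mathcal X$ to be the family of all subsolutions gives the second. ∎

**Proof of Theorem A.** The majorant $x$ is a nonnegative local supermartingale, hence a supermartingale. So $x_t\ge\mathbb E[x_T\mid\mathcal F_t]\ge L_t$, and we may take $U=x$. By the definition of a majorant,

$$
dK^x=dk+\big(p-f(t,x,z)\big)dt+\big(q-g(t,x)\big)dA\ge0 .
$$

Let $Y$ be a solution for the barriers $(L,x)$. Then $dK^Y\ge0$ on $\{Y<x\}$ by definition, and $dK^Y\ge dK^x\ge0$ on $\{Y=x\}$ by Lemma 1. Hence $K^Y\in\mathcal K$. Since $dK^Y\le0$ on $\{Y>L\}$, condition (2) holds.

Conversely, every solution of (1), (2) is a solution for the barriers $(L,x)$. Proposition 4 therefore gives the minimal and the maximal solution.

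Finally, suppose that $L$ has the stated decomposition. The measure $dK$ is carried by $\{Y=L\}$. On that set Lemma 1 gives

$$
dK\le dK^L=-d\bar V-\big(f(t,L,\bar\chi)+\bar\rho\big)dt-\big(g(t,L)+\bar\theta\big)dA ,
$$

which implies (3). ∎

**Proof of Theorem B.** Take $L=-x^1$ and $U=x^2$. As above, $dK^U\ge0$, so every solution $Y$ for these barriers has $dK^Y\ge0$. By symmetry it also has $dK^Y\le0$. Thus the solutions for these barriers are exactly the solutions of (1) with $K=0$ and $L\le Y\le U$. Apply Proposition 4. ∎

The last argument is not needed for Theorems A and B.

**Proof of Theorem C.** We replace $U$ by a semimartingale without changing the set of solutions.

Consider the auxiliary problem with barriers $(S,U)$ and terminal value $\xi\vee S_T$. Its lower barrier is a semimartingale. By Proposition 4 and symmetry, it has a solution $V$ lying above all its subsolutions. This $V$ is a continuous semimartingale with $L\le V\le U$, $V_T\ge\xi$, and $dK^V\ge0$ on $\{V<U\}$.

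Let $X$ be a solution for $(L,U,\xi)$. On $\{X\vee S>S\}$ we have $X\vee S=X>L$, so Lemma 1 gives $dK^{X\vee S}\le dK^X\le0$ there. Hence $X\vee S$ is a subsolution of the auxiliary problem, and $X\le V$. It follows that $X$ is a solution for $(L,V,\xi)$.

Conversely, let $X$ be a solution for $(L,V,\xi)$. Then $dK^X\ge0$ on $\{X<V\}$, and Lemma 1 gives $dK^X\ge dK^V\ge0$ on $\{X=V<U\}$. So $X$ is a solution for $(L,U,\xi)$.

The two problems have the same solutions, and Proposition 4 applies to $(L,V,\xi)$. ∎
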